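\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Fbar{\overline F}
\newcommand\E{\mathbb E}
\newcommand\bbR{\mathbb R}

\title[A short proof of QuickSort right-tail bounds]
{QuickSort: A short proof of the refined right-tail bounds for the limiting distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the upper bounds of Fill and Hung (2019) on the right tails of the limiting {\tt QuickSort} distribution function~$F$ and of its derivatives. The integral equation for the moment generating function says that a certain monotone kernel has total mass one. Two maximum-principle arguments with this kernel replace the asymptotic expansions and the high-order Landau--Kolmogorov inequalities of the original proof. For the derivatives the result is also sharper: the error term $O(\sqrt{x \log x})$ in the exponent becomes $O(\log x)$.
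\end{abstract}

\maketitle

\noindent
{\small {\bf Keywords:} {\tt QuickSort}, tail bounds, moment generating functions, Chernoff bounds, maximum principle}

\section{Introduction}
\label{S:intro}

Suppose that {\tt QuickSort} makes $X_n$ comparisons in sorting $n$ distinct keys given in uniformly random order. By theorems of R\'egnier~\cite{Regnier} and R\"osler~\cite{Rosler}, $(X_n - \E X_n)/n$ converges in law to a random variable~$Z$. The limit solves the fixed-point equation
\begin{equation}
\label{distid}
Z \overset{\mathcal L}{=} U Z + (1-U) Z^* + g(U),
\end{equation}
in which $U$, $Z$, $Z^*$ are independent, $U$ is uniform on $(0,1)$, $Z^*$ is a copy of~$Z$, and
\[
g(u) := 1 + 2u \ln u + 2(1-u)\ln(1-u).
\]
Write $F$ for the distribution function of~$Z$, and put $\Fbar := 1 - F$ and $\|h\|_x := \sup_{y \geq x} |h(y)|$. Apart from~\eqref{distid}, our proofs use only two qualitative facts about~$Z$.
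\begin{enumerate}
\item[(F1)] The moment generating function (mgf) $\psi(t) := \E e^{tZ}$ is finite for every real~$t$ (R\"osler~\cite{Rosler}).
\item[(F2)] The function $F$ is infinitely differentiable, and each of its derivatives is bounded on~$\bbR$ (Fill and Janson~\cite[Theorem~3.1]{FJsmooth}).
\end{enumerate}

Knessl and Szpankowski~\cite{KS} predicted the right tail of~$F$ by non-rigorous methods. Their answer involves the function
\[
J(t) := \int_1^t \frac{2e^s}{s}\,ds, \qquad t \geq 1,
\]
and, for $x \geq 2e$, the unique root $w = w(x) \geq 1$ of
\begin{equation}
\label{wdef}
x = 2 w^{-1} e^w.
\end{equation}
It implies that $\ln \Fbar(x) = -xw + J(w) - w^2 + O(\log x)$ as $x \to \infty$. Since $w \sim \ln x$ and $J(w) \sim x$, the leading term is $-x \ln x$. Fill and Janson~\cite{FJapprox} proved an upper bound with this leading term, and Janson~\cite{Janson} and Alsmeyer and Dyszewski~\cite{AD} showed that the term is correct. Fill and Hung extended Janson's bounds to the derivatives of~$F$ in~\cite{FHdensity}, and then obtained the following much finer upper bounds.

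\begin{theorem}[\cite{FH}, Thm.~1.3]
\label{T:FH}
As $x \to \infty$, we have

{\rm (a)}~$\Fbar(x) \leq \exp[-xw + J(w) - w^2 + O(\log x)]$;

{\rm (b)}~$\|\Fbar^{(k)}\|_x \leq \exp[-xw + J(w) + O(\sqrt{x \log x})]$ for each fixed $k \geq 1$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{T:FH}. The argument shows that the derivatives obey the same bound as $\Fbar$ itself, so we state our main theorem in that form.

\begin{theorem}
\label{T:main}
Let $w = w(x)$ be given by~\eqref{wdef}.

{\rm (a)}~As $x \to \infty$,
\[
\Fbar(x) \leq \exp[-xw + J(w) - w^2 + O(\log x)].
\]

{\rm (b)}~For each fixed integer $k \geq 1$, as $x \to \infty$,
\[
\|\Fbar^{(k)}\|_x \leq \exp[-xw + J(w) - w^2 + O(\log x)].
\]
\end{theorem}

The exponent can equally be written as $-2e^w + J(w) - w^2 + O(w)$. Because $-w^2 + O(\log x)$ is eventually negative, Theorem~\ref{T:main} contains Theorem~\ref{T:FH}.

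\begin{remark}
\label{R:compare}
(a)~The proof of Theorem~\ref{T:FH}(a) in~\cite{FH} shows that a function equal for $t > 1$ to
\[
(1 - e^{-t/2}) \exp[J(t) - t^2 - (2\ln 2 + 2\gamma - 1)t - \ln t],
\]
where $\gamma$ is Euler's constant, is eventually a strict supersolution of the integral equation for~$\psi$. The integral is expanded to relative error $O(t^4 e^{-2t})$; three orders of terms cancel, and the sign comes from a term of order $t e^{-3t/2}$. We construct no supersolution and make no asymptotic expansion. Their place is taken by three one-line inequalities (Lemma~\ref{L:kernel}) and one elementary integral estimate.

(b)~Theorem~\ref{T:FH}(b) is deduced in~\cite{FH} from \cite[Proposition~6.1]{FHdensity}. That result rests on Landau--Kolmogorov inequalities of growing order with explicit constants, on explicit bounds for all derivatives of~$F$, and on a \emph{lower} bound for the right tail. We need none of these. We show instead that the Chernoff bound survives differentiation, up to a constant factor (Proposition~\ref{P:deriv}).

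(c)~Several ingredients come from earlier work. The expression $J(t) - t^2$ was found in~\cite{KS}, and Proposition~\ref{P:mgf} is a form of \cite[Proposition~2.1]{FH}, used as it is there. Seeking a contradiction at the first point where a bound on~$\psi$ fails is the method of \cite[Lemma~6.1]{Janson} and~\cite{FH}; our record points are a variant of it. Identity~\eqref{Fk} with $k = 1$ is the integral equation of \cite[Theorem~4.1]{FJsmooth}. Lemma~\ref{L:finite} is the classical Taylor-formula proof of Landau's inequality, and the use of such interpolation for {\tt QuickSort} tails goes back to~\cite{FHdensity}.
\end{remark}

Section~\ref{S:proof} contains the whole proof.

\section{Proof of the main Theorem~\ref{T:main}}
\label{S:proof}

We bound $\psi$ in Section~\ref{S:mgf}, deduce part~(a) in Section~\ref{S:a}, and prove part~(b) in Section~\ref{S:b}. Both parts rely on the following two observations.

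First, let $K := \ln \psi$, a convex function with $K(0) = 0$. By symmetry, we may take $U$ in~\eqref{distid} to be uniform on $(0, 1/2)$. Hence
\[
\psi(t) = 2\int_0^{1/2} \psi(ut)\,\psi((1-u)t)\,e^{t g(u)}\,du.
\]
For $t > 0$, the substitution $s = ut$ turns this into
\begin{equation}
\label{kernel}
\int_0^{t/2} p_t(s)\,ds = 1,
\qquad\text{where}\quad
p_t(s) := \frac{2}{t}\,\frac{\psi(s)\,\psi(t-s)}{\psi(t)}\,e^{t g(s/t)}.
\end{equation}
Since $K$ and $g$ are convex, $\ln p_t$ is convex on $(0,t)$. It is also symmetric about $t/2$. Thus \emph{$p_t$ is a nonincreasing probability density on $(0, t/2)$}.

Second, let $h$ be a continuous function on $[1,\infty)$, and call $t > 1$ a \emph{record point} of~$h$ if $h(r) < h(t)$ for all $r \in [1,t)$. \emph{If $h$ has no record points beyond some~$t_0$, then $h$ is bounded above.} Indeed, if $h$ took a value greater than its maximum on $[1,t_0]$, then the first point at which it took that value would be a record point beyond~$t_0$.

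\subsection{A bound on the mgf}
\label{S:mgf}

Put $a := K(1) + 17$.

\begin{proposition}
\label{P:mgf}
The function
\[
D(t) := K(t) - [J(t) - t^2 + at]
\]
is bounded above on $[1,\infty)$.
\end{proposition}

We will show that at a large record point of~$D$ the density $p_t$ would have mass less than one. The following lemma supplies the pointwise bound.

\begin{lemma}
\label{L:kernel}
Let $t \geq 2$ be a record point of~$D$, and let $\lambda := 2e^t/t$. Then for $0 < s \leq 1/4$ we have
\[
p_t(s) \leq \lambda e^{-q(s)},
\qquad\text{where}\quad
q(s) := (\lambda + 17)s - 2\lambda s^2.
\]
\end{lemma}

\begin{proof}
On $[t-s,t]$ we have $J' \geq \lambda e^{-s} \geq \lambda(1-s)$. So $D(t-s) < D(t)$ gives
\[
K(t-s) - K(t) \leq -\lambda s(1-s) + 2ts - as.
\]
From $g(u) - 1 \leq 2u \ln u$, $s/t = e^{-t}\lambda s/2$, and $\ln y \leq y$ we get
\[
t\,g(s/t) - t \leq 2s\,[\ln(\lambda s/2) - t] \leq \lambda s^2 - 2ts.
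\]
Finally, by convexity,
\[
K(s) \leq s K(1).
\]
The left sides of these three inequalities add up to $\ln[p_t(s)/\lambda]$, and the right sides add up to $-q(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mgf}]
Let $t \geq 2$ be a record point of~$D$, and keep the notation of Lemma~\ref{L:kernel}. On $[0,1/4]$ we have $q(s) \geq \lambda s/2$ and $\lambda + 17 = q'(s) + 4\lambda s$. Therefore
\[
(\lambda + 17)\int_0^{1/4} e^{-q(s)}\,ds
\leq \int_0^{1/4} q'(s)\,e^{-q(s)}\,ds + 4\lambda \int_0^\infty s\,e^{-\lambda s/2}\,ds
\leq 1 + \frac{16}{\lambda}.
\]
On $[1/4, t/2]$, monotonicity gives $p_t(s) \leq p_t(1/4) \leq \lambda e^{-\lambda/8}$. Combining the two ranges, we find
\[
1 = \int_0^{t/2} p_t(s)\,ds \leq \frac{\lambda + 16}{\lambda + 17} + \frac{t}{2}\,\lambda e^{-\lambda/8},
\]
that is, $e^{\lambda/8} \leq (\lambda + 17)e^t$. Since $\lambda = 2e^t/t$, this is false for all large~$t$. Hence $D$ has no large record points, and so it is bounded above.
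\end{proof}

\begin{remark}
Here is why such crude estimates suffice. If a trial function is substituted for all three occurrences of~$\psi$ in~\eqref{kernel}, then a factor $e^{at}$ in it cancels, and nothing is gained by increasing~$a$. We use the trial function only for the ratio $\psi(t-s)/\psi(t)$. The factor $e^{-as}$ then survives and absorbs the errors. The range $s > 1/4$ needs no separate analysis because the true kernel is monotone.
\end{remark}

\subsection{The upper bound on $\Fbar$}
\label{S:a}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
By~\eqref{wdef} we have $w - \ln w = \ln(x/2)$, so $w \sim \ln x$. Proposition~\ref{P:mgf} therefore gives
\begin{equation}
\label{atw}
e^{-wx}\psi(w) \leq \exp[-xw + J(w) - w^2 + O(\log x)].
\end{equation}
By the Chernoff bound, $\Fbar(x)$ is at most the left side.
\end{proof}

\subsection{The upper bounds on the derivatives of $F$}
\label{S:b}

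Formal differentiation of the Chernoff bound $\Fbar(y) \leq e^{-ty}\psi(t)$ suggests the next statement.

\begin{proposition}
\label{P:deriv}
For each integer $k \geq 1$ there is a constant $C_k$ such that
\[
|\Fbar^{(k)}(y)| \leq C_k\,t^k e^{-ty}\psi(t)
\qquad\text{for all $y \in \bbR$ and $t \geq 1$.}
\]
\end{proposition}

For $k \geq 0$ and $t \geq 0$, define
\[
M_k(t) := \sup_{y \in \bbR} e^{ty}\,|\Fbar^{(k)}(y)|.
\]
To argue with record points, we first need a qualitative lemma.

\begin{lemma}
\label{L:finite}
Each $M_k$ is finite and continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $M_0(t) \leq \psi(t) < \infty$ by~(F1), and $M_k(0) < \infty$ for every~$k$ by~(F2). For $\delta > 0$, Taylor's formula gives
\[
|\Fbar^{(k+1)}(y)| \leq \delta^{-1}\bigl(|\Fbar^{(k)}(y)| + |\Fbar^{(k)}(y+\delta)|\bigr) + \delta M_{k+2}(0).
\]
The choice $\delta = e^{-ty}$ yields $M_{k+1}(t) \leq 2M_k(2t) + M_{k+2}(0)$, and finiteness follows by induction on~$k$. As a supremum of convex functions of~$t$, the function $M_k$ is convex, hence continuous on $(0,\infty)$.
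\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:deriv}]
We must show that the continuous function $R(t) := M_k(t)/[t^k\psi(t)]$ is bounded on $[1,\infty)$. Put $\xi := [y - uZ - g(u)]/(1-u)$. Conditioning on $U$ and $Z$ on the right side of~\eqref{distid} gives $\Fbar(y) = 2\int_0^{1/2} \E\,\Fbar(\xi)\,du$. By~(F2) and the bound $1 - u \geq 1/2$, we may differentiate under the integral and the expectation:
\begin{equation}
\label{Fk}
\Fbar^{(k)}(y) = 2\int_0^{1/2} (1-u)^{-k}\,\E\,\Fbar^{(k)}(\xi)\,du.
\end{equation}
Since $y = (1-u)\xi + uZ + g(u)$, we have
\[
e^{ty}\,|\Fbar^{(k)}(\xi)| \leq M_k((1-u)t)\,e^{utZ + t g(u)},
\]
and so \eqref{Fk} implies
\[
M_k(t) \leq 2\int_0^{1/2} (1-u)^{-k} M_k((1-u)t)\,\psi(ut)\,e^{t g(u)}\,du.
\]
Dividing by $t^k\psi(t)$ and substituting $s = ut$, we obtain
\[
R(t) \leq \int_0^{t/2} R(t-s)\,p_t(s)\,ds.
\]
For $t \geq 2$ the right side is an average of values of $R$ on $[1,t)$, so $t$ is not a record point of~$R$. Hence $R$ is bounded.
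\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
Proposition~\ref{P:deriv} with $t = w$ gives
\[
\|\Fbar^{(k)}\|_x \leq C_k\,w^k e^{-wx}\psi(w).
\]
Now apply~\eqref{atw}, whose error term absorbs the factor $C_k w^k$.
\end{proof}

\end{document}
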